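\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spine of two Fleming-Viot particles]{The spine of two Fleming-Viot particles\\ in an interval: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy, Engl\"ander and Marshall compared the spine of the two-particle
Brownian Fleming-Viot process in $(0,\pi)$ with Brownian motion conditioned
never to leave the interval. They proved a strict inequality between the two
drifts and the mutual singularity of the two laws. We derive both results from
one elementary identity, which writes the difference of the drifts as an
alternating series with decreasing terms.
\end{abstract}

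\maketitle

\section{Introduction}

The aim of this note is to give short proofs of all three main theorems of
\cite{BEM}. They say that the spine of the two-particle Brownian Fleming-Viot
process in $(0,\pi)$ is not Brownian motion conditioned to survive forever: it
is pushed less strongly towards the center of the interval, and the two laws
are mutually singular.

In this process two Brownian particles move independently until one of them
reaches the boundary. That particle dies, the other splits in two, and the
motion starts afresh. The spine is the line of descent that never dies.

\subsection{Literature review}
The model, with any number of particles, goes back to \cite{BHM}. For the
existence and uniqueness of the spine see \cite{GK,BB}. As the number of
particles grows, the spine converges to the driving process conditioned on
survival. This was shown in \cite{BB} for finite state spaces and in \cite{BE}
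for Brownian motion in a class of Lipschitz domains. With two particles the
spine may differ from the conditioned process, as was shown for a finite chain
in \cite{BB}, for the half-line in \cite{BT}, and for the interval in
\cite{BEM}. Spatial currents of the surviving ancestry on finite state spaces
have recently been studied in \cite{LL}.

The closest work is \cite{BEM}, where each theorem has its own method. The
drifts are compared at one point by Fourier series. They are compared
everywhere by a Schwarz-Christoffel map, a monotonicity result in the position
of the second particle, and a sign analysis of derivatives up to third order.
Singularity is deduced from Kwa\'snicki's invariant measure and ergodic theorem
for the pair of particles \cite{MK}, together with estimates of harmonic measure
near a corner. None of these ingredients is needed here.

We keep two ideas from \cite{BEM}: the description of the spine as a coordinate
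of an $h$-process in a square, and the use of long-time averages to separate
the two laws. Our other tools are classical. They are Fourier's solution of the
Dirichlet problem in a half-strip \cite[Ch.~III]{F}, the method of images, and
It\^o's formula. The only result on Fleming-Viot processes that we quote is
that the branching times do not accumulate, which is needed to define the spine
for all times.

\subsection{Heuristics}
The drifts to be compared are $\cot x$ and $h_x/h$, where $h$ is the harmonic
measure of the two horizontal sides of the square $(0,\pi)^2$. If the square is
replaced by a half-strip, $h$ becomes $\alpha/\pi$, where $\alpha$ is an
explicit angle satisfying $\alpha_x=\cot x\,\sin\alpha$. The drift inequality
then reduces to $\sin\alpha<\alpha$.

For the square, $h$ is an alternating sum of vertical translates and
reflections of $\alpha/\pi$. The inequality survives this summation because
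$\alpha-\sin\alpha$ is an \emph{increasing} function of $\alpha$. The resulting
bound does not depend on the position of the second particle. Hence we can
control time averages along the spine without knowing anything about the
long-time behavior of the pair.

\subsection{On numerical computations}
Numerical work enters only in finding the decimal value in
Theorem~\ref{thm:point}, which requires evaluating four elementary expressions.
We obtain $0.248572$, whereas $0.248532$ is printed in \cite{BEM}.
Remark~\ref{rem:check} gives an independent check of our value.

\subsection{Organization of the paper}
Section~\ref{sec:model} defines the processes and states the theorems. The
identity for $h$ is established in Section~\ref{sec:images}. We use it to
compare the drifts in Section~\ref{sec:drift} and to prove singularity in
Section~\ref{sec:averages}.

\section{Model and main results}\label{sec:model}

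\subsection{Notation and definitions}
Start two independent Brownian particles at $a,b\in(0,\pi)$. When one of them
hits $\{0,\pi\}$, move it to the position of the other, and continue with
independent Brownian motions. Let $T_1<T_2<\dots$ be the times of these jumps
and let $T_0=0$. Almost surely the particles never hit the boundary
simultaneously, and $T_k\to\infty$ (\cite[Thm.~5.4]{BBF}, \cite[Thm.~1]{GK}).

For $t\in[T_{k-1},T_k)$, let $K_t$ be the position of the particle that hits
the boundary at time $T_k$, and let $J_t$ be the position of the other one. The
process $J$ is the \emph{spine}. It is continuous and takes values in
$(0,\pi)$.

Brownian motion conditioned to stay in $(0,\pi)$ forever is the
$(0,\pi)$-valued diffusion
\begin{equation}\label{eq:X}
X_t=X_0+W_t+\int_0^t\cot X_s\,ds,
\end{equation}
where $W$ is a standard Brownian motion.

Let $h(x,y)$ be the probability that planar Brownian motion started at
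$(x,y)\in(0,\pi)^2$ leaves the square through a horizontal side. In other
words, $h(x,y)$ is the probability that a particle at $x$ outlives an
independent particle at $y$. The function $h$ is harmonic, $0<h<1$, and
$h(x,y)+h(y,x)=1$. Subscripts $x$ denote partial derivatives.

\subsection{The drift of the spine}
Planar Brownian motion conditioned to leave the square through a horizontal
side is Doob's $h$-process. Up to its exit time it solves
\begin{equation}\label{eq:hproc}
dZ_t=d\mathbf B_t+\frac{\nabla h}{h}(Z_t)\,dt,
\end{equation}
where $\mathbf B$ is a planar Brownian motion (see \cite[Ch.~7]{P}). The drift
is smooth in the open square, so the equation has a unique strong solution up
to that time. By Schwarz reflection the drift is also bounded near the exit
point, which is not a corner.

Condition on the evolution up to $T_{k-1}$ and on which particle survives at
$T_k$. Since the particles are exchangeable, in either case $(J,K)$ is, on
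$[T_{k-1},T_k)$, an $h$-process started from $(J_{T_{k-1}},K_{T_{k-1}})$. By
the strong Markov property, a process with the law of $(J,K)$ can therefore be
built from a single planar Brownian motion $\mathbf B=(B,B')$, independent of
$(J_0,K_0)$. One solves \eqref{eq:hproc} until $K$ hits $\{0,\pi\}$, resets $K$
to the current value of $J$, and repeats. We work with this version. As $J$
does not jump and $T_k\to\infty$,
\begin{equation}\label{eq:J}
J_t=J_0+B_t+\int_0^t\frac{h_x}{h}(J_s,K_s)\,ds,\qquad t\ge0.
\end{equation}

\subsection{Main results}
The next three theorems correspond to Theorems 2.2, 2.3 and 2.4 of \cite{BEM}.
The first two compare the drifts in \eqref{eq:X} and \eqref{eq:J}.

\begin{theorem}\label{thm:point}
The number $\cot(\pi/4)-\frac{h_x}{h}(\pi/4,\pi/4)$ is positive. Rounded to six
decimal places, it equals $0.248572$.
\end{theorem}

\begin{theorem}\label{thm:drift}
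There is a continuous function $\delta:(0,\pi)\to(0,1)$ such that, for all
$x,y\in(0,\pi)$,
\[
\frac{h_x}{h}(x,y)=\bigl(1-R(x,y)\bigr)\cot x
\qquad\text{with}\qquad R(x,y)\ge\delta(x).
\]
In particular, for every $y\in(0,\pi)$ we have $\frac{h_x}{h}(x,y)<\cot x$ if
$x<\pi/2$, and $\frac{h_x}{h}(x,y)>\cot x$ if $x>\pi/2$.
\end{theorem}

\begin{theorem}\label{thm:singular}
For any initial distributions, the laws of $\{J_t,\,t\ge0\}$ and
$\{X_t,\,t\ge0\}$ are mutually singular.
\end{theorem}

\section{Analysis of a harmonic function via images}\label{sec:images}

For $0<x<\pi$ and $t>0$ let
\[
\alpha(x,t)=2\arctan\frac{\sin x}{\sinh t}\in(0,\pi),
\qquad
\beta(x,t)=\alpha(x,t)-\sin\alpha(x,t)\in(0,\pi).
\]
The function $\alpha$ is harmonic, because $\alpha=2\arg\frac{1+q}{1-q}$ with
$q=e^{i(x+it)}$. It extends continuously to the boundary of the half-strip,
corners excepted, with the value $\pi$ on the bottom and $0$ on the vertical
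sides. Writing $r=\sin x/\sinh t=\tan(\alpha/2)$, we have
\begin{equation}\label{eq:alphax}
\alpha_x=\cot x\cdot\frac{2r}{1+r^2}=\cot x\,\sin\alpha .
\end{equation}
Both $\alpha$ and $|\alpha_x|$ are at most $2/\sinh t$. For fixed $x$, $\alpha$
decreases strictly to $0$ as $t\uparrow\infty$. \emph{So does $\beta$}, because
$\theta\mapsto\theta-\sin\theta$ is strictly increasing.

\begin{lemma}\label{lem:images}
For $x,y\in(0,\pi)$,
\begin{equation}\label{eq:h}
h(x,y)=\frac1\pi\sum_{k=0}^\infty(-1)^k
\bigl[\alpha(x,k\pi+y)+\alpha(x,k\pi+\pi-y)\bigr].
\end{equation}
Consequently $h\cot x-h_x=D\cot x$, where
\begin{equation}\label{eq:D}
D(x,y)=\frac1\pi\sum_{k=0}^\infty(-1)^k
\bigl[\beta(x,k\pi+y)+\beta(x,k\pi+\pi-y)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $u(x,y)=\frac1\pi\sum_{k\ge0}(-1)^k\alpha(x,k\pi+y)$ for $y\ge0$. The bound
$\alpha\le2/\sinh t$ shows that the series converges uniformly. So $u$ is
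bounded and harmonic in the half-strip, continuous up to the boundary except at
the corners, and zero on the vertical sides. By telescoping,
\[
u(x,0)+u(x,\pi)=\alpha(x,0)/\pi=1 .
\]
The right side of \eqref{eq:h} is $u(x,y)+u(x,\pi-y)$. It is thus a bounded
harmonic function in the square, with boundary values $0$ on the vertical sides
and $1$ on the horizontal ones. Planar Brownian motion does not hit the
corners, so optional stopping gives \eqref{eq:h}.

Since $|\alpha_x|\le2/\sinh t$, we may differentiate \eqref{eq:h} in $x$ term
by term. By \eqref{eq:alphax}, $\alpha\cot x-\alpha_x=\beta\cot x$, and the
second claim follows.
\end{proof}

\section{Drift comparison}\label{sec:drift}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $\beta_n=\beta(\pi/4,n\pi/4)$. We have $h(\pi/4,\pi/4)=1/2$ and
$\cot(\pi/4)=1$, so Lemma~\ref{lem:images} gives
\[
\cot(\pi/4)-\frac{h_x}{h}(\pi/4,\pi/4)
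=\frac2\pi\bigl[(\beta_1+\beta_3)-(\beta_5+\beta_7)
+(\beta_9+\beta_{11})-\cdots\bigr].
\]
The series alternates and its terms decrease strictly, so its sum is positive.
To eight decimal places,
\[
\beta_1=0.38725678,\quad \beta_3=0.00322806,\quad
\beta_5=0.00002885,\quad \beta_7=0.00000026 .
\]
The rest of the series lies between $0$ and $2\beta_9$, and $2\beta_9<10^{-8}$
because $\beta\le\alpha^3/6\le\frac43(\sin x/\sinh t)^3$. Hence the bracket is
within $10^{-7}$ of $0.39045573$. Multiplying by $2/\pi$ gives the stated
value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Set
\[
R=\frac Dh,\qquad
\delta(x)=\frac{\beta(x,\pi/2)-\beta(x,\pi)}{\pi}\in(0,1).
\]
By Lemma~\ref{lem:images}, $h_x/h=(1-R)\cot x$. As $0<h<1$, it suffices to show
that $D(x,y)\ge\delta(x)$. Formula \eqref{eq:D} is symmetric under
$y\mapsto\pi-y$, so we may assume $y\le\pi/2$. It expresses $\pi D$ as the sum
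of two alternating series with decreasing terms. The second has a positive sum,
and the first is at least the sum of its two leading terms. Therefore
\[
\pi D(x,y)\ge\beta(x,y)-\beta(x,\pi+y)
\ge\beta(x,\pi/2)-\beta(x,\pi)=\pi\delta(x).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:check}
The constant in Theorem~\ref{thm:point} can be checked against the conformal
map of \cite[Sect.~4]{BEM}. It is shown there that
$h_x-ih_y=-\frac{4}{c\pi}\,z(1+z^4)^{-1/2}$, where $c=4\pi^{3/2}/\Gamma(1/4)^2$
and $z$ is the image of $(x,y)$ in the unit disk. By Fagnano's bisection of the
lemniscatic integral, the image of $(\pi/4,\pi/4)$ is
$z=-(\sqrt2-1)^{1/2}e^{i\pi/4}$. This gives $h_x(\pi/4,\pi/4)=2/(c\pi)$, so the
constant is
\[
1-\frac{\Gamma(1/4)^2}{\pi^{5/2}}=0.2485718\ldots
\]
No proof in this note relies on this remark.
\end{remark}

\section{Estimates based on time averages}\label{sec:averages}

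We will apply the following standard fact once to $J$ and once to $X$.

\begin{lemma}\label{lem:ito}
Let $U_t=U_0+B_t+\int_0^t v_s\,ds$ be a continuous semimartingale with values
in $(0,\pi)$, where $B$ is a Brownian motion. If $f\in C^2((0,\pi))$ and $f'$
is bounded, then
\[
\lim_{t\to\infty}\frac1t\int_0^t
\Bigl(\tfrac12f''(U_s)+v_sf'(U_s)\Bigr)ds=0\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By It\^o's formula the integral equals $f(U_t)-f(U_0)-\int_0^tf'(U_s)\,dB_s$.
The function $f$ is bounded. The stochastic integral is a Brownian motion run
with a clock that is at most $\|f'\|_\infty^2\,t$, so it is $o(t)$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
With $\delta$ as in Theorem~\ref{thm:drift}, consider the bounded continuous
function
\[
g(x)=4\cos^2x-1-2\delta(x)\cos^2x .
\]
We show that its time averages along $J$ and along $X$ behave differently.

For the spine, take $f(x)=\sin^2x$. By Theorem~\ref{thm:drift}, for all
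$x,y\in(0,\pi)$,
\[
\tfrac12f''(x)+\frac{h_x}{h}(x,y)f'(x)
=2\cos^2x-1+2\bigl(1-R(x,y)\bigr)\cos^2x\le g(x).
\]
Hence \eqref{eq:J} and Lemma~\ref{lem:ito} give
\begin{equation}\label{eq:avJ}
\liminf_{t\to\infty}\frac1t\int_0^tg(J_s)\,ds\ge0\qquad\text{a.s.}
\end{equation}

For $X$, we use that $\int_0^\pi(4\cos^2x-1)\sin^2x\,dx=0$, so
\[
m:=\frac2\pi\int_0^\pi g(x)\sin^2x\,dx
=-\frac4\pi\int_0^\pi\delta(x)\cos^2x\,\sin^2x\,dx<0 .
\]
We claim that
\begin{equation}\label{eq:avX}
\lim_{t\to\infty}\frac1t\int_0^tg(X_s)\,ds=m\qquad\text{a.s.}
\end{equation}
This is the ergodic theorem for $X$, and we include its usual proof. Choose $f$
with
\[
f'(x)=\frac{2}{\sin^2x}\int_0^x\bigl(g(w)-m\bigr)\sin^2w\,dw .
\]
Then $\frac12f''+f'\cot x=g-m$. The integral vanishes at $x=\pi$, so it is
$O(\min(x,\pi-x)^3)$ and $f'$ is bounded. Now \eqref{eq:avX} follows from
\eqref{eq:X} and Lemma~\ref{lem:ito}.

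By \eqref{eq:avJ} and \eqref{eq:avX}, the measurable set of continuous paths
$\omega$ for which $\liminf_{t\to\infty}\frac1t\int_0^tg(\omega_s)\,ds\ge0$ has
probability $1$ under the law of $J$ and probability $0$ under the law of $X$.
\end{proof}

\end{document}
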